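\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cs}{\mathrm C^\ast}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem2}[lemma]{Theorem}

\begin{document}
\title{Connective amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine which countable amenable groups are connective in the sense of Dadarlat and Pennig. They are the groups in which every non-trivial, finitely normally generated, normal subgroup has a non-zero real-valued homomorphism that is bounded on conjugacy classes. The same condition decides for which duals of amenable groups the type 2 Borsuk--Ulam conjecture of Baum, D\k{a}browski and Hajac fails.
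\end{abstract}

\maketitle

\section{Introduction}

A separable $\Cs$-algebra is \emph{connective} if it has an embedding into
\begin{equation}\label{eq:connective}
\prod_{\mathbb N} C_0((0,1],B(\mathcal H)) \Big/ \bigoplus_{\mathbb N} C_0((0,1],B(\mathcal H))
\end{equation}
with a completely positive contractive lift. Dadarlat and Pennig \cite{DP-nil}, \cite{DP-conn} introduced this property and proved, using work of Dadarlat and Loring \cite{DL}, that a nuclear $\Cs$-algebra is connective exactly when its $KK$-groups can be computed by asymptotic morphisms without suspending.

Much of the interest comes from groups. A countable discrete group $G$ is called connective if the kernel $I(G)$ of the trivial representation of the full group algebra $\Cs(G)$ is connective. For an amenable group this implies that every $K$-homology class of $I(G)$ comes from a deformation of $G$ into the compact operators, which is the phenomenon studied by Dadarlat in \cite{Dadarlat}.

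Which amenable groups are connective? Torsion is an obstruction, and at first no other was expected. Dadarlat and Pennig proved that torsion-free nilpotent groups are connective \cite{DP-nil}, and with Schneider that wreath products of connective amenable groups are connective \cite{DPS}. They then found that the Hantzsche--Wendt group, which is torsion-free and virtually abelian, is not \cite{DP-conn}. Dadarlat and Weld \cite{DW} settled the case of Bieberbach groups: these are connective if and only if they are poly-$\mathbb Z$. To my knowledge no general criterion was available, even for polycyclic groups.

Gabe \cite{Gabe-traceless} showed that a separable, exact $\Cs$-algebra is connective if and only if its primitive ideal space has no non-empty, compact, open subsets. This turns the question into one about the unitary dual of $G$, but that space can be described only for rather special groups.

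I solve the problem for all countable amenable groups, by a condition that does not mention representations (Theorem \ref{t:A}). It follows that every connective group is locally indicable (Corollary \ref{c:indicable}). The converse holds for finitely generated, virtually nilpotent groups, which contains the theorem of Dadarlat and Weld, but it fails for polycyclic groups (Corollary \ref{c:classes}). The criterion also determines the duals of amenable groups for which the type 2 Borsuk--Ulam conjecture of \cite{BDH} is true (Corollary \ref{c:BU}).

\subsection{Strategy and the main results}

Call a normal subgroup $N$ of a group $G$ \emph{expansive} if
\begin{itemize}
\item $N$ is generated as a normal subgroup of $G$ by a finite set, and
\item the only homomorphism $N\to \mathbb R$ that is bounded on each $G$-conjugacy class in $N$ is the zero homomorphism.
\end{itemize}
Finite normal subgroups are expansive, and so is $G$ itself if it is finitely generated with finite abelianisation.\footnote{For abelian $N$, the proof of Proposition \ref{p:expansive} shows that the condition says that $G$ acts expansively on the compact group $\widehat N$. In that case it is close to known criteria for expansiveness of algebraic actions, see \cite{ChungLi}.}

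\begin{theorem}\label{t:A}
For a countable amenable group $G$ the following are equivalent.
\begin{itemize}
\item[$(i)$] $G$ is connective;
\item[$(ii)$] the natural map $[[I(G),B\otimes \mathbb K]]\to KK(I(G),B)$ is an isomorphism for every separable $\Cs$-algebra $B$;
\item[$(iii)$] the trivial representation $\Cs(G)\to\mathbb C1\subseteq \mathcal O_2$ is homotopic to a unital embedding $\Cs(G)\to \mathcal O_2$;
\item[$(iv)$] $G$ has no non-trivial, expansive, normal subgroup.
\end{itemize}
\end{theorem}

The equivalence of the first three conditions follows from \cite{Gabe-traceless}, and the new part is $(iv)$.

The starting point is the idea behind Gabe's theorem. He regards the ideal lattice as a compact space in the Lawson topology, and shows that the compact ideals are all that can prevent it from containing an arc from bottom to top. For a group algebra this compact space has additional structure, since representations can be tensored. When $G$ is amenable the tensor product is jointly continuous, and one obtains a compact monoid. A compact ideal in $I(G)$ gives a clopen neighbourhood of the identity of this monoid. The argument of van Dantzig for groups, and of Numakura \cite{Numakura} for semigroups, shrinks it to a clopen submonoid, and this turns out to be the dual of a quotient $G/N$. Finally, the linearisation used in Thurston's stability theorem \cite{Thurston} shows that the dual of $G/N$ is open exactly when $N$ is expansive.

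The outcome is that arbitrary compact ideals are controlled by normal subgroups. For a normal subgroup $N$ of $G$, let $I(G,N)$ be the kernel of $\Cs(G)\to \Cs(G/N)$, so that $I(G)=I(G,G)$.

\begin{theorem}\label{t:B}
Let $M$ be a normal subgroup of a countable amenable group $G$. Every compact ideal $J\subseteq I(G,M)$ is contained in $I(G,N)$ for some expansive normal subgroup $N$ of $G$ with $N\subseteq M$, and every such $I(G,N)$ is compact. In particular, $I(G,M)$ is connective if and only if $M$ contains no non-trivial, expansive, normal subgroup of $G$.
\end{theorem}

Both theorems are proved in Section \ref{s:AB}. Amenability is used to prove that $(iv)$ is sufficient for connectivity, and I make no claim about sufficiency for other groups. Necessity holds in general. Recall that a group is \emph{locally indicable} if each of its non-trivial, finitely generated subgroups maps onto $\mathbb Z$.

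\begin{corollary}\label{c:indicable}
Let $G$ be a connective countable group, amenable or not. Then no subgroup of $G$ has a non-trivial, expansive, normal subgroup. In particular, $G$ is locally indicable.
\end{corollary}

Condition $(iv)$ can be made explicit in concrete classes.

\begin{corollary}\label{c:classes}
\begin{itemize}
\item[$(i)$] A finitely generated, virtually nilpotent group is connective if and only if it is locally indicable.
\item[$(ii)$] A virtually polycyclic group $G$ is connective if and only if it has normal subgroups $\{e\}=N_0\subseteq N_1\subseteq\dots\subseteq N_k=G$ such that each $N_i/N_{i-1}$ embeds $G$-equivariantly into the additive group of a finite dimensional orthogonal representation of $G$.
\item[$(iii)$] Let $t$ be an automorphism of a countable, torsion-free, abelian group $M$. Then $M\rtimes_t\mathbb Z$ is connective if and only if every irreducible $p\in \mathbb Q[x]$ for which $p(t)$ is not injective on $M\otimes\mathbb Q$ has a complex root of modulus one.
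\end{itemize}
\end{corollary}

For example, the Baumslag--Solitar groups $\mathbb Z[1/n]\rtimes\mathbb Z$ with $n\geq 2$ are not connective. Neither is the poly-$\mathbb Z$ group $\mathbb Z^2\rtimes_t \mathbb Z$ when $t$ has characteristic polynomial $x^2-3x+1$. On the other hand, the irreducible polynomial $x^4-x^3-x^2-x+1$ has two roots on the unit circle and two off it, so it gives a connective group $\mathbb Z^4\rtimes\mathbb Z$ of exponential growth. The two corollaries above are proved in Section \ref{s:CD}.

The last application concerns compact quantum groups. The type 2 conjecture of Baum, D\k{a}browski and Hajac \cite{BDH} asserts that if a non-trivial compact quantum group $H$ coacts freely on a unital $\Cs$-algebra $A$, then there is no equivariant map from $H$ to the join $A\circledast H$. Chirvasitu and Passer \cite{CP} gave classical counterexamples, as well as conditions under which the assertion is true. For duals of amenable groups the question can be answered completely. The definitions and the proof are in Section \ref{s:BU}.

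\begin{corollary}\label{c:BU}
Let $G$ be a non-trivial, countable, amenable group. The type 2 Borsuk--Ulam conjecture holds for all free coactions of $\Cs(G)$ if and only if $G$ has a non-trivial, expansive, normal subgroup.
\end{corollary}

\section{Proof of Theorems \ref{t:A} and \ref{t:B}}\label{s:AB}

All ideals are closed and two-sided. An ideal $J$ is \emph{compact} if, whenever it lies in the closure of an upwards directed union of ideals, it lies in one of them. Compact ideals correspond to compact, open subsets of the primitive ideal space. In particular, the compact ideals of an ideal $I\subseteq A$ are the compact ideals of $A$ that are contained in $I$.

I will use the following combination of \cite[Theorem A and Section 4]{Gabe-traceless} with \cite[Theorem 3.1]{DP-nil} and \cite[Theorem 4.3]{DL}. Here $\mathcal A_{[0,1]}$ is the $\Cs$-algebra constructed by R\o rdam in \cite{Rordam}. It is separable and nuclear, and it is zero-homotopic by \cite[Proposition 6.1]{KR}.

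\begin{theorem2}[Gabe, Dadarlat--Pennig, Dadarlat--Loring]\label{t:Gabe}
For a separable, nuclear $\Cs$-algebra $A$ the following are equivalent.
\begin{itemize}
\item[$(a)$] $A$ has no non-zero, compact ideal;
\item[$(b)$] $A$ embeds into $\mathcal A_{[0,1]}$;
\item[$(c)$] $A$ embeds into some zero-homotopic $\Cs$-algebra;
\item[$(d)$] $A$ is connective;
\item[$(e)$] $[[A,B\otimes\mathbb K]]\to E(A,B)\cong KK(A,B)$ is an isomorphism for all separable $B$.
\end{itemize}
\end{theorem2}

Compactness of an ideal shows up as a gap in the possible norms of an element.

\begin{lemma}\label{l:gap}
Let $J$ be a compact ideal in a separable $\Cs$-algebra $A$. There are $a\in J_+$ and $\epsilon>0$ such that every $\ast$-homomorphism $\phi$ defined on $A$ satisfies either $\phi(J)=0$ or $\|\phi(a)\|>\epsilon$.
\end{lemma}
\begin{proof}
Let $a$ be strictly positive in $J$. The ideals generated by $(a-1/k)_+$ increase with $k$ and have dense union in $J$. By compactness $J$ is generated by $(a-\epsilon)_+$ for some $\epsilon>0$. If $\|\phi(a)\|\leq\epsilon$, then $\phi$ vanishes on this generator.
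\end{proof}

Let $G$ be a countable group. A unitary representation of $G$ is identified with its extension to $\Cs(G)$, and $u_g\in \Cs(G)$ denotes the canonical unitary. Write $\pi\prec\rho$ for weak containment, meaning that the kernel of $\rho$ in $\Cs(G)$ is contained in that of $\pi$. The trivial representation is denoted by $1$, and $\lambda_{G/N}$ is the regular representation of $G/N$ viewed as a representation of $G$.

Let $\mathcal X$ be the set of weak equivalence classes of representations of $G$ on non-zero Hilbert spaces, or equivalently the set of proper ideals of $\Cs(G)$. Give it the weakest topology that makes $\pi\mapsto\|\pi(a)\|$ continuous for all $a\in \Cs(G)$. This topology goes back to Fell \cite{Fell}, and it is the Lawson topology used in \cite{Gabe-traceless}. A $\Cs$-seminorm on $\Cs(G)$ is determined by its kernel, and a pointwise limit of $\Cs$-seminorms with value one at the unit is again such a seminorm. Hence $\mathcal X$ is compact and metrisable.

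For an ideal $J$ of $\Cs(G)$ put
\begin{equation}
Z(J)=\{\pi\in\mathcal X : \pi(J)=0\}.
\end{equation}
This set is closed. If $J$ is compact it is also open, since in the notation of Lemma \ref{l:gap} it equals $\{\pi:\|\pi(a)\|<\epsilon\}$. Note that $Z(I(G,N))$ consists of the representations that are trivial on $N$.

The next proposition does not require amenability. The implication $(iii)\Rightarrow(i)$ is an operator norm version of Thurston's argument from \cite{Thurston}.

\begin{proposition}\label{p:expansive}
For a normal subgroup $N$ of a countable group $G$ the following are equivalent.
\begin{itemize}
\item[$(i)$] $I(G,N)$ is a compact ideal;
\item[$(ii)$] $Z(I(G,N))$ is open in $\mathcal X$;
\item[$(iii)$] $N$ is expansive.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)\Rightarrow(ii)$ was observed above. For the other implications consider the following condition on a non-empty finite set $F\subseteq N$ and a number $\epsilon>0$:
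\begin{equation}\label{eq:gap}
\max_{s\in F}\|\pi(s)-1\|<\epsilon \quad\Longrightarrow\quad \pi \text{ is trivial on } N \qquad (\pi\in\mathcal X).
\end{equation}

$(ii)\Rightarrow(iii)$: The complement of $Z(I(G,N))$ is compact, and it is covered by the open sets $\{\pi:\|\pi(s)-1\|>1/k\}$ for $s\in N$ and $k\in\mathbb N$. A finite subcover gives $F$ and $\epsilon$ satisfying \eqref{eq:gap}. If $N_0$ is the normal subgroup generated by $F$, then \eqref{eq:gap} applied to $\lambda_{G/N_0}$ shows that $N=N_0$.

Let $f\colon N\to\mathbb R$ be a homomorphism that is bounded on $G$-conjugacy classes, and put $C=\sup\{|f(g^{-1}sg)| : g\in G,\ s\in F\}<\infty$. For $r\in\mathbb R$ let $\pi_r$ be the representation of $G$ induced from the character $e^{irf}$ of $N$. Its restriction to $N$ is a direct sum of the characters $x\mapsto e^{irf(g^{-1}xg)}$, so
\begin{equation}
\|\pi_r(s)-1\|\leq |r|C,\qquad s\in F.
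\end{equation}
By \eqref{eq:gap}, $e^{irf}=1$ for all sufficiently small $r$. Thus $f=0$.

$(iii)\Rightarrow(i)$: Let $F$ be a non-empty finite set that generates $N$ as a normal subgroup. I claim that \eqref{eq:gap} holds for some $\epsilon>0$. If not, there are representations $\pi_n$, each non-trivial on $N$, with
\begin{equation}
\epsilon_n:=\max_{s\in F}\|\pi_n(s)-1\|\to 0.
\end{equation}
Each $\epsilon_n$ is positive, because $F$ normally generates $N$. After passing to a subsequence, the maximum is always attained at the same $s_0\in F$. The operator $\pi_n(s_0)-1$ is normal, so there is a unit vector $\xi_n$ with $|\langle(\pi_n(s_0)-1)\xi_n,\xi_n\rangle|\geq\epsilon_n/2$.

For $x\in N$ let $\ell(x)$ be the least number of $G$-conjugates of elements of $F\cup F^{-1}$ whose product is $x$. Then $\ell$ is constant on $G$-conjugacy classes, and $\|\pi_n(x)-1\|\leq\ell(x)\epsilon_n$. Fix a free ultrafilter $\omega$ and define $f\colon N\to\mathbb C$ by
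\begin{equation}
f(x)=\lim_{n\to\omega}\ \epsilon_n^{-1}\langle(\pi_n(x)-1)\xi_n,\xi_n\rangle.
\end{equation}
Then $|f|\leq\ell$ and $|f(s_0)|\geq 1/2$. For $x,y\in N$ one has
\begin{equation}
(\pi_n(xy)-1)-(\pi_n(x)-1)-(\pi_n(y)-1)=(\pi_n(x)-1)(\pi_n(y)-1),
\end{equation}
and the right hand side has norm at most $\ell(x)\ell(y)\epsilon_n^2$. So $f$ is a homomorphism. Its real or imaginary part contradicts that $N$ is expansive, which proves the claim.

Now suppose that $I(G,N)$ lies in the closure of an upwards directed union of ideals $J_i$. For some $i$, each of the elements $u_s-1$ with $s\in F$ has distance less than $\epsilon$ to $J_i$. If $J_i$ is proper, apply \eqref{eq:gap} to a representation with kernel $J_i$ to get $I(G,N)\subseteq J_i$. If $J_i=\Cs(G)$ this inclusion is trivial.
\end{proof}

From now on in this section $G$ is amenable. Then $\Cs(G)$ and its quotients are nuclear, and for any normal subgroup $N$ the kernel of $\lambda_{G/N}$ in $\Cs(G)$ is $I(G,N)$. In other words, every representation that is trivial on $N$ is weakly contained in $\lambda_{G/N}$.

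Tensor products and direct sums of representations respect weak containment, so they are well-defined on $\mathcal X$. The tensor product makes $\mathcal X$ a commutative monoid with identity $1$.

\begin{lemma}\label{l:continuous}
The map $\mathcal X\times\mathcal X\to\mathcal X$, $(\pi,\rho)\mapsto\pi\otimes\rho$, is continuous.
\end{lemma}
\begin{proof}
Suppose that $\pi_n\to\pi$ and $\rho_n\to\rho$. Let $A_n,A,B_n,B$ be the images of $\Cs(G)$ under $\pi_n,\pi,\rho_n,\rho$ respectively. For a free ultrafilter $\omega$, let $D$ be the norm ultraproduct of the spatial tensor products $A_n\otimes B_n$. By the definition of convergence in $\mathcal X$, the formulas
\begin{equation}
\alpha(\pi(a))=(\pi_n(a)\otimes 1)_n,\qquad \beta(\rho(b))=(1\otimes\rho_n(b))_n
\end{equation}
define isometric $\ast$-homomorphisms $\alpha\colon A\to D$ and $\beta\colon B\to D$ with commuting ranges. As $A$ is nuclear, they induce a $\ast$-homomorphism $\gamma\colon A\otimes B\to D$. Moreover,
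\begin{equation}
\|\gamma(\pi(a)\otimes\rho(b))\|=\lim_{n\to\omega}\|\pi_n(a)\|\,\|\rho_n(b)\|=\|\pi(a)\|\,\|\rho(b)\|.
\end{equation}
Every non-zero ideal of a spatial tensor product contains a non-zero elementary tensor, by Kirchberg's slice lemma \cite[Lemma 4.1.9]{Rordam-book}. Hence $\gamma$ is isometric. Applying this to finite sums $\sum_g c_g\,\pi(g)\otimes\rho(g)$ gives
\begin{equation}
\lim_{n\to\omega}\|(\pi_n\otimes\rho_n)(c)\|=\|(\pi\otimes\rho)(c)\|
\end{equation}
for all $c\in\mathbb C[G]$, and thus for all $c\in \Cs(G)$. As $\omega$ was arbitrary, $\pi_n\otimes\rho_n\to\pi\otimes\rho$.
\end{proof}

The following is a form of the classical principle that the tensor powers of a faithful representation recover the regular representation.

\begin{lemma}\label{l:monoid}
Suppose that $\Sigma\subseteq\mathcal X$ contains $1$ and is closed under tensor products, under countable direct sums, and under passing to weakly contained representations. Then $\Sigma=Z(I(G,N))$ for a normal subgroup $N$ of $G$.
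\end{lemma}
\begin{proof}
Let $N$ be the set of $g\in G$ with $\sigma(g)=1$ for all $\sigma\in\Sigma$. Then $\Sigma\subseteq Z(I(G,N))$. For the other inclusion it suffices to show that $\lambda_{G/N}\in\Sigma$. This is clear if $N=G$, so assume that $N\neq G$.

Let $(g_k)_{k\geq1}$ be a sequence whose range is $G\setminus N$. Choose $\sigma_k\in\Sigma$ and unit vectors $\xi_k$ with $\sigma_k(g_k)\xi_k\neq\xi_k$, and put
\begin{equation}
\varphi(g)=\frac12+\sum_{k\geq1}2^{-k-1}\langle\sigma_k(g)\xi_k,\xi_k\rangle .
\end{equation}
This is a vector state of $\sigma:=1\oplus\bigoplus_k\sigma_k\in\Sigma$, and $\varphi=1$ on $N$. For $g\notin N$, the number $\varphi(g)$ is a convex combination, with positive weights, of $1$ and of points in the closed unit disc that are not all equal to $1$. So $|\varphi(g)|<1$.

The powers $\varphi^n$ therefore converge pointwise to the indicator function of $N$, whose GNS representation is $\lambda_{G/N}$. Each $\varphi^n$ is a vector state of $\bigoplus_{m\geq1}\sigma^{\otimes m}\in\Sigma$. Hence $\lambda_{G/N}\prec\bigoplus_{m\geq 1}\sigma^{\otimes m}$, and so $\lambda_{G/N}\in\Sigma$.
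\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Let $J\subseteq I(G,M)$ be a compact ideal. Put $\mu=\lambda_{G/M}$ and
\begin{equation}
V=\{\pi\in\mathcal X:\pi\otimes\mu\in Z(J)\}.
\end{equation}
As $Z(J)$ is closed and open, so is $V$ by Lemma \ref{l:continuous}. One has $1\in V$ because $\mu(J)=0$. One has $V\subseteq Z(J)$ because $1\prec\mu$ implies $\pi\prec\pi\otimes\mu$. Define
\begin{equation}
\Sigma=\{\sigma\in\mathcal X:\sigma\otimes\pi\in V\text{ for all }\pi\in V\}.
\end{equation}
Taking $\pi=1$ shows that $\Sigma\subseteq V$.

The set $\Sigma$ contains $1$ and is closed under tensor products. The set $Z(J)$ is closed under countable direct sums and under passing to weakly contained representations, so the same is true for $V$ and for $\Sigma$. By Lemma \ref{l:monoid}, $\Sigma=Z(I(G,N))$ for some normal subgroup $N$.

The complement of $\Sigma$ is the image under the first coordinate projection of
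\begin{equation}
\{(\sigma,\pi)\in\mathcal X\times V:\sigma\otimes\pi\notin V\}.
\end{equation}
This set is compact, since $V$ is closed and open and the tensor product is continuous. Hence $\Sigma$ is open, and $N$ is expansive by Proposition \ref{p:expansive}.

As $\mu\otimes\mu$ is a multiple of $\mu$, it follows that $\mu\in\Sigma$. So $\mu$ is trivial on $N$, which means that $N\subseteq M$. Finally $\lambda_{G/N}\in\Sigma\subseteq Z(J)$, so $J$ is contained in the kernel $I(G,N)$ of $\lambda_{G/N}$.

By Proposition \ref{p:expansive}, $I(G,N)$ is compact for every expansive $N$, and it is non-zero exactly when $N$ is non-trivial. Thus $I(G,M)$ has a non-zero, compact ideal if and only if $M$ contains a non-trivial, expansive, normal subgroup of $G$. The last assertion now follows from Theorem \ref{t:Gabe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
$(i)\Leftrightarrow(iv)$ is the case $M=G$ of Theorem \ref{t:B}, and $(i)\Leftrightarrow(ii)$ is part of Theorem \ref{t:Gabe}.

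$(i)\Rightarrow(iii)$: By Theorem \ref{t:Gabe} there is an embedding $I(G)\to\mathcal A_{[0,1]}$, and it is homotopic to zero. Adjoin a new unit to both algebras. As $\Cs(G)=I(G)+\mathbb C1$, this gives a homotopy from the trivial representation to a unital embedding of $\Cs(G)$ into the unitisation of $\mathcal A_{[0,1]}$. That unitisation is separable and nuclear, so it embeds unitally into $\mathcal O_2$ by Kirchberg's theorem \cite{KP}.

$(iii)\Rightarrow(i)$: The homotopy restricts to an embedding of $I(G)$ into the zero-homotopic algebra $C_0((0,1],\mathcal O_2)$, so Theorem \ref{t:Gabe} applies.
\end{proof}

\section{Proof of Corollaries \ref{c:indicable} and \ref{c:classes}}\label{s:CD}

\begin{proof}[Proof of Corollary \ref{c:indicable}]
A connective $\Cs$-algebra has no non-zero, compact ideal, whether or not it is nuclear \cite[Proposition 2.7$(i)$]{DP-conn}.\footnote{Let $a$ and $\epsilon$ be as in Lemma \ref{l:gap} for a non-zero, compact ideal, so that $\|a\|>\epsilon$. Represent the image of $a$ in \eqref{eq:connective} by $(a_n)_n$, and choose $r_n\in[0,1]$ with $\|a_n(r_n)\|=\min\{\epsilon,\|a_n\|\}$. Evaluation at $(r_n)_n$ gives a $\ast$-homomorphism $\phi$ with $\|\phi(a)\|=\epsilon$, which is impossible.} If $G_0$ is a subgroup of $G$, then $I(G_0)\subseteq I(G)$, so $G_0$ is connective. By Proposition \ref{p:expansive}, $G_0$ has no non-trivial, expansive, normal subgroup.

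If $G_0$ is non-trivial and finitely generated, then in particular $G_0$ is not expansive in itself. So it has a non-zero homomorphism to $\mathbb R$. The image is a non-zero, finitely generated, free abelian group, which maps onto $\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:classes}]
All groups in the statement are amenable, so I check condition $(iv)$ of Theorem \ref{t:A}. For a normal subgroup $N$, let $G$ act on $\Hom(N,\mathbb R)$ by $(gf)(x)=f(g^{-1}xg)$. In $(i)$ and $(ii)$ every subgroup is finitely generated.

$(i)$: One direction is Corollary \ref{c:indicable}. Conversely, let $G$ be locally indicable and let $N$ be a non-trivial normal subgroup. Then $W=\Hom(N,\mathbb R)$ is non-zero. Let $G_0$ be a nilpotent normal subgroup of finite index in $G$, of class at most $c$. Restriction embeds $W$ equivariantly into $\Hom(N\cap G_0,\mathbb R)$. On this space
\begin{equation}
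((g-1)f)(x)=f(x^{-1}g^{-1}xg),
\end{equation}
so every product of $c$ operators $g-1$ with $g\in G_0$ vanishes. It follows that $W$ contains a non-zero vector $f$ fixed by $G_0$. This $f$ takes finitely many values on each $G$-conjugacy class, so $N$ is not expansive.

$(ii)$: Suppose that such a series exists, and let $N$ be a non-trivial normal subgroup. Let $i$ be least with $N\subseteq N_i$. Then $N\to N_i/N_{i-1}$ gives a non-zero equivariant homomorphism from $N$ to an orthogonal representation. Its norm is constant on $G$-conjugacy classes, so one of its coordinates shows that $N$ is not expansive.

Conversely, suppose that $G$ is connective, and let $N$ be a non-trivial normal subgroup. The homomorphisms that are bounded on $G$-conjugacy classes form a non-zero, finite dimensional, invariant subspace $W\subseteq\Hom(N,\mathbb R)$. Since $N$ is finitely generated, every $G$-orbit in $W$ is bounded. Hence $G$ acts through a relatively compact subgroup of $\mathrm{GL}(W)$ and preserves an inner product. The evaluation map $N\to W^\ast$ is equivariant with infinite image, so its kernel is a normal subgroup of $G$ of smaller Hirsch length than $N$. Starting from $N=G$ and repeating this step, one reaches the trivial subgroup after finitely many steps.

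$(iii)$: Let $G=M\rtimes_t\mathbb Z$ and $R=\mathbb Q[x,x^{-1}]$, with $x$ acting as $t$. The $G$-conjugacy class of $m\in M$ is $\{t^nm:n\in\mathbb Z\}$.

Suppose that the condition on roots holds, and let $N$ be a non-trivial normal subgroup that is finitely normally generated. If $N\not\subseteq M$, the quotient map $G\to\mathbb Z$ shows that $N$ is not expansive. If $N\subseteq M$, then $N\otimes\mathbb Q$ is a non-zero, finitely generated module over the principal ideal domain $R$, so it is a direct sum of cyclic modules. It therefore maps onto $R/(p)$, where either $p=x-1$, or $p$ is irreducible and $p(t)$ is not injective on $M\otimes\mathbb Q$. In both cases $p$ has a root $z$ with $|z|=1$. Evaluation at $z$ gives a non-zero homomorphism $f\colon N\to\mathbb C$ with $f(t^nm)=z^nf(m)$. Its real or imaginary part shows that $N$ is not expansive.

Conversely, suppose that $p$ is irreducible with no root of modulus one, and that $p(t)$ vanishes on some non-zero element of $M\otimes\mathbb Q$. After scaling, this element is some $m\in M$. Let $N$ be the normal subgroup generated by $m$, and let $f\colon N\to\mathbb R$ be a homomorphism that is bounded on conjugacy classes. The sequence $(f(t^nm))_{n\in\mathbb Z}$ satisfies the linear recurrence given by $p$. The roots $z_j$ of $p$ are distinct and non-zero, so $f(t^nm)=\sum_jc_jz_j^n$. This sequence is bounded on $\mathbb Z$ and no $z_j$ has modulus one, so all $c_j$ vanish. Hence $f=0$, and $N$ is expansive.
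\end{proof}

\section{Proof of Corollary \ref{c:BU}}\label{s:BU}

Let $H=\Cs(G)$, with comultiplication $\Delta(u_g)=u_g\otimes u_g$ and counit $\varepsilon(u_g)=1$. A \emph{coaction} of $H$ on a non-zero, unital $\Cs$-algebra $A$ is a unital, injective $\ast$-homomorphism $\delta\colon A\to A\otimes H$ such that $(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$ and $\delta(A)(1\otimes H)$ has dense span. It is \emph{free} if $(A\otimes1)\delta(A)$ has dense span as well. The \emph{join} is
\begin{equation}
A\circledast H=\{f\in C([0,1],A\otimes H): f(0)\in 1\otimes H,\ f(1)\in\delta(A)\},
\end{equation}
with the coaction given pointwise by $\id\otimes\Delta$. The type 2 conjecture says that for free $\delta$ there is no unital, equivariant $\ast$-homomorphism $H\to A\circledast H$.

A $\ast$-homomorphism is \emph{full} if the image of each non-zero element generates the target as an ideal. I need the following special case of the uniqueness theorem of Kirchberg and Phillips, in the form given in \cite[Theorem B]{Gabe-Oinfty}. The $KK$-theoretic hypothesis there is automatic for $\mathcal O_2$-stable targets.

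\begin{theorem2}\label{t:unique}
Let $C$ and $D$ be separable, unital $\Cs$-algebras, with $C$ nuclear and $D$ $\mathcal O_2$-stable. If $\theta,\theta'\colon C\to D$ are unital, full $\ast$-homomorphisms, then there is a norm-continuous path $(z_r)_{r\geq0}$ of unitaries in $D$ with $z_r\theta(c)z_r^\ast\to\theta'(c)$ for all $c\in C$.
\end{theorem2}

\begin{proof}[Proof of Corollary \ref{c:BU}]
By Theorem \ref{t:A} it suffices to show that a counterexample exists if and only if $G$ is connective. I use Fell's absorption principle in the following form: as $G$ is amenable, $(w\otimes\pi)\Delta$ is injective on $H$ whenever $w$ and $\pi$ are non-zero, unital $\ast$-homomorphisms on $H$ and one of them is injective.

Suppose that $\phi\colon H\to A\circledast H$ is unital and equivariant, and put $v_r(a)=(\id\otimes\varepsilon)(\phi(a)(r))$ for $r\in[0,1]$. Equivariance gives $\phi(a)(r)=(v_r\otimes\id)\Delta(a)$. The boundary condition at $0$ shows that $v_0$ is a character $\chi$. Coassociativity and injectivity of $\delta$ give $(\id\otimes\varepsilon)\delta=\id$, so the boundary condition at $1$ shows that
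\begin{equation}
\delta v_1=(v_1\otimes\id)\Delta.
\end{equation}
The right hand side is injective, and hence so is $v_1$. Composing $v_r$ with the automorphism $u_g\mapsto\overline{\chi(u_g)}u_g$ gives a homotopy from $\varepsilon(\cdot)1_A$ to an embedding. Thus $I(G)$ embeds into $C_0((0,1],A)$, and $G$ is connective by Theorem \ref{t:Gabe}.

Conversely, suppose that $G$ is connective. By Theorem \ref{t:A} there is a unital embedding $w\colon H\to\mathcal O_2$ that is homotopic to $\varepsilon(\cdot)1$. Let $A=\mathcal O_2\otimes H$ with the free coaction $\delta=\id\otimes\Delta$, and define $\theta,\theta'\colon H\to A$ by
\begin{equation}
\theta=(w\otimes\id)\Delta,\qquad \theta'=w\otimes1.
\end{equation}
Every non-zero quotient of $A$ has the form $\mathcal O_2\otimes\pi(H)$ for a representation $\pi$. Both $\theta$ and $\theta'$ remain injective in such a quotient, so they are full.

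Let $(z_r)_{r\geq 0}$ be as in Theorem \ref{t:unique}. Then $z_0\theta(\cdot)z_0^\ast$ is homotopic to $\theta'$, which is homotopic to $\varepsilon(\cdot)1_A$. The last map is scalar valued, so conjugating the whole homotopy by $z_0^\ast$ gives a homotopy $(v_r)_{r\in[0,1]}$ with $v_0=\varepsilon(\cdot)1_A$ and $v_1=\theta$. Put
\begin{equation}
\phi(a)(r)=(v_r\otimes\id)\Delta(a),\qquad a\in H,\ r\in[0,1].
\end{equation}
Then $\phi(a)(0)=1\otimes a$ and $\phi(a)(1)=\delta(\theta(a))$. So $\phi$ is a unital $\ast$-homomorphism $H\to A\circledast H$, and it is equivariant because $\Delta$ is coassociative.
\end{proof}

\end{document}
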